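\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pd}{\partial}
\newcommand{\un}{\mathbf{e}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\hyp}{{}_2F_1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}
\title{\Large The Quantum McKay Correspondence\\ from One Hypergeometric Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of X.~Hu's theorem that the genus zero potentials of the type D orbifolds $[\C^2/G]$ and $[\C^3/G]$ are given by the root system formulae of J.~Bryan and A.~Gholampour. On the line spanned by the twisted sector of $-1\in SU(2)$, the connection defined by the root system becomes the hypergeometric equation. Its solution at $1/2$ gives the formula for $SU(2)$, and its solution at $1$ gives the formula for $SO(3)$. The proof uses neither the type A case nor the classification of the groups, so it also covers type E.
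\end{abstract}

\section{Introduction}

For a finite subgroup $G$ of $SU(2)$, the McKay correspondence \cite{McKay} turns the irreducible characters of $G$ into the simple roots of an affine root system. Its quantum version, a case of the crepant resolution conjecture \cite{BGr}, asks that the roots also determine the orbifold Gromov-Witten invariants of $[\C^2/G]$. Bryan and Gholampour made this explicit for subgroups of $SU(2)$ in \cite{BG1} and for subgroups of $SO(3)$ in \cite{BG3}. Their formulae are Conjectures \ref{c1} and \ref{c2} below.

The cyclic groups were treated in \cite{CCIT} and \cite{Zhou}, and the Klein four-group and the tetrahedral group in $SO(3)$ in \cite{BG2}. Hu \cite{Hu} proved both conjectures in type D, with the case of $SO(3)$ in outline. He combines the type A theorem with inductions by normal subgroups and by the WDVV equation to reach infinitely many binary dihedral groups. He then interpolates, by proving that certain sums of Bernoulli polynomials over trees are Laurent polynomials in the order of the group. Brini and Ma \cite{BM} take his theorem as an input and extend it to higher genus. Li and Perroni \cite{LP} prove the cohomological version of Conjecture \ref{c1}, which concerns its cubic terms, in all types.

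In this article we prove Conjecture \ref{c1} for every $G\subset SU(2)$ containing $-1$, and Conjecture \ref{c2} for every finite subgroup of $SO(3)$ (Theorems \ref{main2} and \ref{main3}). This includes both parts of Hu's theorem. We know of no earlier proof for the three groups of type E in $SU(2)$, or for the octahedral and icosahedral groups in $SO(3)$.

The idea is the following. By quantum Riemann-Roch, a candidate potential is the true one as soon as its connection has formal solutions whose values at the origin are the irreducible characters divided by certain Gamma functions. For the root system potential, the origin is the midpoint of a segment on which the connection splits into blocks of size two, indexed by the pairs $\pm g$. The poles at the ends of the segment single out the irreducible characters as initial values. Each block is a hypergeometric equation, and solving it produces the Gamma functions.

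From Gromov-Witten theory we quote the quantum Riemann-Roch theorem for $\mathcal BG$ in genus zero, and the associativity of the quantum product of the minimal resolution. Both are also used in \cite{Hu}. The type A theorem, the two inductions, the sums over trees and the polynomiality theorem are not needed.

Several of our tools are borrowed. Recognizing a $J$-function by its position on a cone is Givental's method \cite{Gi2}, applied to type A in \cite{CCIT}. Lemma \ref{formal} is the usual construction of the $R$-matrix \cite{Gi1}, with logarithmic poles allowed. The involutions $w_\pm$ of section 4 are the factors of the affine Coxeter element studied by Steinberg \cite{St}. Bryan and Gholampour \cite{BG1}, \cite{BG3} observed that the root system formula for $SO(3)$ is a specialization of the one for $SU(2)$. The closest computations to ours are those of \cite{BCR} in type A and \cite{BM} in type D, where the periods of a mirror are matched with quantum Riemann-Roch through Stirling's formula; see also \cite{FLM}. Here the restriction to the segment replaces the mirror.

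In section 2 we derive the criterion from quantum Riemann-Roch. In section 3 we state the conjectures. In section 4 we compute the connection on the segment, and in section 5 we solve it. Section 6 deduces the two theorems.

\section{Invariants of $[V/G]$ and a criterion from quantum Riemann-Roch}

\subsection{The invariants}
In this section $G$ is a finite subgroup of $SU(2)$ or $SO(3)$, acting on $V=\C^2$ or $\C^3$. Let $H$ be the space of class functions on $G$, with the bilinear form
\[
(a,b)=\frac1{|G|}\sum_{g\in G}a(g)b(g^{-1}).
\]
The irreducible characters $\rho$ are an orthonormal basis. We identify the indicator function of a conjugacy class with the unit of the corresponding twisted sector. Let $\un$ be the indicator function of $1\in G$, and put $H_0=\un^\perp$. Class functions act on $H$ by pointwise multiplication, written as juxtaposition.

Let $\C^*$ scale $V$, with equivariant parameter $\lambda$. Let $\mathbb F$ be the virtual bundle on $\overline{\mathcal M}_{0,m}(\mathcal BG)$ with fibres $H^0(C,V)-H^1(C,V)$. With the usual conventions \cite{Ts}, the correlators and the potential are
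\[
\langle a_1\psi^{k_1},\dots,a_m\psi^{k_m}\rangle
=\int_{\overline{\mathcal M}_{0,m}(\mathcal BG)}
\frac{\prod_i \mathrm{ev}_i^*(a_i)\,\bar\psi_i^{k_i}}{e_{\C^*}(\mathbb F)},
\qquad
F^{[V/G]}(x)=\sum_{m\ge3}\frac{\langle x,\dots,x\rangle}{m!},
\]
where $x\in H_0$. Every $g\neq1$ has age one. So, by a dimension count, the potential is proportional to $\lambda$ for $V=\C^2$ and independent of $\lambda$ for $V=\C^3$. We therefore set $\lambda=1$. The $J$-function, divided by $z$, is
\[
J(x,z)=\un+\frac xz+\sum_{m\ge2}\sum_\rho\frac1{m!}
\Big\langle \underbrace{x,\dots,x}_{m},\frac{\rho}{z(z-\psi)}\Big\rangle\rho\ \in H[z^{-1}][[x]].
\]
Its coefficient $J_2$ of $z^{-2}$ satisfies $(J_2,a)=\pd_aF^{[V/G]}$ for $a\in H_0$.

\subsection{Quantum Riemann-Roch in genus zero}
Let $B_k$ be the Bernoulli polynomials. Define $\Delta\in H[[z]]$ by
\[
\gamma_f(z)=\exp\sum_{k\ge1}\frac{B_{k+1}(f)}{k(k+1)}z^k,\qquad
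\Delta(g)=\prod_j\gamma_{f_j}(z),
\]
where the $e^{2\pi if_j}$, $0\le f_j\le1$, are the eigenvalues of $g$ on $V$. This is unambiguous because $\gamma_0=\gamma_1$. Since $V$ is self-dual, multiplication by $\Delta$ is self-adjoint.

Let $\mathcal L$ be Givental's Lagrangian cone of the untwisted theory of $\mathcal BG$, with his $z$ replaced by $-z$. At $\lambda=1$ the inverse Euler class is $\exp\sum_{k\ge1}s_k\,\mathrm{ch}_k$ with $s_k=(-1)^k(k-1)!$. For this class, the results we quote read as follows.

\begin{theorem}\label{qrr}
{\rm (i) (\cite{CG}, \cite{Ts})} The series $z\Delta^{-1}J$ lies on $\mathcal L$.

{\rm (ii) (\cite{JK}, \cite{Gi2}, \cite[Appendix B]{CCIT})} Every point of $\mathcal L$ has the form $z\exp(u/z)\cdot w(z)$, where $u$ is independent of $z$ and $w$ has no negative powers of $z$. Here the exponential and the product are taken in $H$ viewed as the centre of the group algebra.
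\end{theorem}

Part (ii) is the ruling of the cone by $z$ times its tangent spaces. These are spanned by the derivatives of the $J$-function of $\mathcal BG$, which is $z\exp(u/z)$. As usual, the theorem is to be read over the ring $\C[[x,\lambda^{-1}]]$, with $s_k\lambda^{-k}$ in place of $s_k$. This only rescales $(x,z)$ to $(x/\lambda,z/\lambda)$ in $J$ and $\Delta$, so it does not affect the following consequence.

\begin{corollary}\label{pole}
For every $\rho$, the series $\log(J,\Delta^{-1}\rho)\in\C((z))[[x]]$ has at most a simple pole at $z=0$.
\end{corollary}
\begin{proof}
Apply the central character $a\mapsto|G|(a,\rho)/\rho(1)$, which is an algebra homomorphism, to $\Delta^{-1}J=\exp(u/z)\cdot w$, and take the logarithm.
\end{proof}

\begin{example}
Let $G=\{\pm1\}\subset SU(2)$ and $x=tc$, with $c$ the indicator function of $-1$. For trivial $\rho$, the series $(J,\Delta^{-1}\rho)$ is proportional to
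\[
1+\frac{t^2}{2z^2}+\frac{\Delta(1)}{\Delta(-1)}\Big(\frac tz+\frac{t^3}{6z^3}+\langle c,c,c,c\rangle\frac{t^3}{3z^2}\Big)+O(t^4),
\qquad \frac{\Delta(1)}{\Delta(-1)}=1+\frac z4+\cdots.
\]
The coefficient of $t^3z^{-2}$ in its logarithm is $\frac16+\frac13\langle c,c,c,c\rangle$. We recover the known value $\langle c,c,c,c\rangle=-\frac12$, which confirms the signs.
\end{example}

\subsection{The criterion}
A power series $\tilde F$ on $H_0$ defines a commutative product $*$ on $H$, depending on $x$, with unit $\un$ and
\[
(a*b,\un)=(a,b),\qquad (a*b,b')=\pd_a\pd_b\pd_{b'}\tilde F\qquad(a,b,b'\in H_0).
\]
Let $\Omega$ be the $1$-form on $H_0$ whose value on $a$ is the self-adjoint operator $a*$.

\begin{proposition}\label{crit}
Suppose that for every $\rho$ there are $u\in\C[[x]]$ and $v\in H[[x,z]]$ with
\[
z\,dv=(\Omega-du)v,\qquad v|_{x=0}\in\C[[z]]^\times\cdot\Delta^{-1}\rho.
\]
Then $F^{[V/G]}=\tilde F$ up to terms of degree at most two.
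\end{proposition}
\begin{proof}
We may assume $u(0)=0$ and $v|_{x=0}=\Delta^{-1}\rho$. Define $S\in\mathrm{End}(H)((z))[[x]]$ by $S\Delta^{-1}\rho=e^{u/z}v$ for each $\rho$. Then $z\,dS=\Omega S$ and $S|_{x=0}=1$. By induction on the degree in $x$, the series $S-1$ contains only negative powers of $z$.

Put $\tilde J=S^t\un$, with $S^t$ the adjoint. Then $z\pd_a\tilde J=S^ta$ and $z^2\pd_a\pd_b\tilde J=S^t(a*b)$, so
\[
\tilde J=\un+x/z+\tilde J_2/z^2+\cdots,\qquad \pd_a\pd_b\tilde J_2=a*b.
\]
It therefore suffices to show $J=\tilde J$. Since $(\tilde J,\Delta^{-1}\rho)=e^{u/z}(\un,v)$ and $(\un,v)$ is a unit of $\C[[x,z]]$, Corollary \ref{pole} holds for $\tilde J$ too. Suppose $J\ne\tilde J$, and let $D$ be the part of $J-\tilde J$ of lowest degree in $x$. In that degree the two logarithms differ by $(\Delta^{-1}D,\rho)/(\un,\Delta^{-1}\rho)$. Hence $\Delta^{-1}D$, and so $D$, has at most a simple pole at $z=0$. But $D$ contains only powers $z^{-k}$ with $k\ge2$, a contradiction.
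\end{proof}

\section{Roots and the Bryan-Gholampour formulae}

\subsection{The classical correspondence}
From now on $G\subset SU(2)$, and $H$ and $\Delta$ refer to $G$. Write the eigenvalues of $g$ as $e^{\pm i\theta(g)}$ with $0\le\theta\le\pi$, and put
\[
\sigma=\sqrt{2-\chi_V}=2\sin(\theta/2).
\]
By \cite{McKay}, $(\sigma\rho,\sigma\rho')$ is an affine Cartan matrix of type ADE. The nontrivial $\rho$ are the simple roots of a finite root system $R$, whose elements we regard as virtual characters. The map $\beta\mapsto\sigma\beta$ is an isometry from the complex span of $R$ onto $H_0$. The regular character $\delta$ is the sum of the trivial character and the highest root, and $\sigma\delta=0$. The reflections $\beta\mapsto\beta-(\sigma\beta,\sigma\rho)\rho$ preserve the set $R+\mathbb Z\delta$ of real affine roots.

\subsection{The quantum correspondence}
Let $h'''(s)=\frac12\tan(-s/2)$. For a virtual character $\beta$ put
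\[
P_\beta(x)=\frac{2\pi\beta(1)}{|G|}+(\sigma\beta,x),\qquad x\in H_0.
\]
Potentials are compared up to terms of degree at most two.

\begin{Conjecture}[\cite{BG1}]\label{c1}
$F^{[\C^2/G]}(x)=2\lambda\sum_{\beta\in R^+}h(\pi+P_\beta(x))$.
\end{Conjecture}

Every finite subgroup of $SO(3)$ is $\Gb=G/\{\pm1\}$ for a unique $G$ containing $-1$. We mark the objects attached to $\Gb$ with a bar. Thus $\Hb$ is the space of even functions in $H$, with the same bilinear form, and $\sqrt{3-\chi_{\C^3}}=2\sin\theta$. For $\beta=\sum b_\rho\rho$ put
\[
\overline P_\beta(y)=\sum_{\rho\ \mathrm{even}}b_\rho\Big(\frac{2\pi\rho(1)}{|\Gb|}+(2\sin\theta\,\rho,y)\Big),\qquad y\in\Hb_0.
\]

\begin{Conjecture}[\cite{BG3}]\label{c2}
$F^{[\C^3/\Gb]}(y)=\frac12\sum_{\beta\in R^+}h(\pi+\overline P_\beta(y))$, where the constant terms with $\overline P_\beta\equiv0$ are omitted.
\end{Conjecture}

Let $*$ and $\Omega$ be defined by the right side of Conjecture \ref{c1} at $\lambda=1$. Since $2h'''(\pi+P)=\cot(P/2)$,
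\begin{equation}\label{prod}
a*b=|G|(a,b)\,\un+\sum_{\beta\in R^+}\cot\frac{P_\beta}2\,(\sigma\beta,a)(\sigma\beta,b)\,\sigma\beta\qquad(a,b\in H_0).
\end{equation}
As $P_\delta=2\pi$, a summand does not change when $\beta$ is replaced by $-\beta$ or $\beta+\delta$.

\begin{theorem}[{\cite[Theorem 1]{BG1}}]\label{assoc}
The product \eqref{prod} is associative.
\end{theorem}

Indeed, \eqref{prod} is the quantum product of the minimal resolution given there, with equivariant parameter $-i$ and $q^\beta=e^{iP_\beta}$, and associativity is an identity of rational functions of $q$. Thus $\Omega\wedge\Omega=0$. Clearly $d\Omega=0$, so the connection $z\,d-\Omega$ is flat.

\section{Restriction to the line of the central element}

Assume from now on that $-1\in G$, and let $c\in H_0$ be its indicator function. We study $\Omega$ near the segment
\[
\Sigma=\{tc:-\pi\le t\le\pi\}.
\]
Put $(Ta)(g)=a(-g)$, and let $I_\pm$ be the set of irreducible characters with $T\rho=\pm\rho$. Since $\chi_V$ is odd, the vectors $\sigma\rho$ with $\rho\in I_+$ are pairwise orthogonal of square length $2$, and so are those with $\rho\in I_-$. Write $E_\beta a=(\sigma\beta,a)\sigma\beta$. We call the hyperplanes $P_\rho=0$ the \emph{walls}.

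\begin{lemma}\label{walls}
For $\rho\in I_\pm$, the wall $P_\rho=0$ meets $\Sigma$ exactly at $\mp\pi c$. The form $\Omega-\sum_\rho2E_\rho\,dP_\rho/P_\rho$ is holomorphic near $\Sigma$.
\end{lemma}
\begin{proof}
For $\rho\in I_\pm$ we have $P_\rho(tc)=2\rho(1)(\pi\pm t)/|G|$. If $\beta\in R^+$, then $\beta$ and $\delta-\beta$ are nonempty sums of irreducible characters, and $P_\beta+P_{\delta-\beta}=2\pi$. So $0\le P_\beta\le2\pi$ on $\Sigma$. Equality occurs only at $\mp\pi c$, when $\beta$ or $\delta-\beta$ has all its constituents in $I_\pm$. Having square length $2$, it is then a single $\rho\in I_\pm$. Each $\rho$ arises in this way from exactly one $\beta$, the trivial character from the highest root.
\end{proof}

The class function $\mu=\frac12-\frac\theta\pi$ is odd, so $T\mu=-\mu T$ as operators. Hence
\[
Q(t):=\exp\frac{t\mu T}2=\cos\frac{\mu t}2+\sin\frac{\mu t}2\,T,\qquad
N(t):=Q(t)\,T\,Q(t)^{-1}=\sin\mu t+\cos\mu t\;T .
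\]
They satisfy $N(t)^2=1$ and $N(s)N(t)N(s)=N(2s-t)$.

\begin{proposition}\label{line}
At the point $x=tc$, the operator $c*$ equals
\[
M(t)=\frac{N(t)-\sin(t/2)}{\cos(t/2)}.
\]
\end{proposition}
\begin{proof}
By \eqref{prod}, the operator in question is
\[
L(t)=C+\sum_{\beta\in R^+}\cot\frac{P_\beta(tc)}2\,(\sigma\beta,c)\,E_\beta,
\]
where $C$ exchanges $\un$ and $c$ and kills the functions vanishing at $\pm1$. Both $L$ and $M$ are rational functions of $e^{it/|G|}$, with poles only at real $t$. Both have finite limits as $t\to\pm i\infty$, and in both cases the two limits add up to $2C$. For $M$ this holds because $|\mu|<\frac12$ away from $\pm1$ and $M(t)+M(-t)=2\cos\mu t\;T/\cos(t/2)$. By Liouville's theorem it is enough to show that $L-M$ has no poles.

The product of the commuting reflections in the vectors $\sigma\rho$, $\rho\in I_\pm$, is
\[
w_\pm=1-\sum_{\rho\in I_\pm}E_\rho=1-\sigma\,\frac{1\pm T}2\,\sigma=\cos\theta\mp\sin\theta\;T=\mp N(\mp\pi).
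\]
By Lemma \ref{walls}, the only poles of $L$ in $[-\pi,\pi]$ are simple poles at $\mp\pi$, with residues $2(1-w_\pm)$. By the last display the same is true of $M$. So $L-M$ is regular on $[-\pi,\pi]$.

Next, both $X=L$ and $X=M$ satisfy
\[
w_\pm X(t)\,w_\pm=-X(\mp2\pi-t).
\]
For $M$ this follows from $N(s)N(t)N(s)=N(2s-t)$. For $L$, note that the reflections in the $\rho\in I_\pm$ permute $R^+$ up to signs and multiples of $\delta$, and do not change $P_\beta(\mp\pi c)$, while $w_\pm c=-c$ and $w_\pm\un=\un$. The set of poles of $L-M$ is thus invariant under the reflections of the real line in $\pi$ and in $-\pi$. It misses $[-\pi,\pi]$, so it is empty.
\end{proof}

\section{Formal solutions and the hypergeometric equation}

\subsection{Existence near the segment}
Near $\Sigma$ the walls have normal crossings. The word \emph{logarithmic} refers to this divisor.

\begin{lemma}\label{formal}
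On a convex neighbourhood $U$ of $\Sigma$ in $H_0$ there are a basis $\{v_i\}$ of $H\otimes\mathcal O(U)[[z]]$ and closed logarithmic $1$-forms $\omega_i$, independent of $z$ and with constant residues, such that
\begin{equation}\label{flat}
z\,dv_i=(\Omega-\omega_i)v_i.
\end{equation}
\end{lemma}
\begin{proof}
Fix $p\in\Sigma$. Let $W\subset H$ be the orthogonal complement of the vectors $\sigma\rho$ with $P_\rho(p)=0$; it contains $\un$. The logarithmic vector fields near $p$ are generated by the constant fields $a\in W\cap H_0$ and the fields $P_\rho\pd_{\sigma\rho}$ for these $\rho$. On them $\Omega$ takes at $p$ the commuting values $a*$ and $4E_\rho$. For real $a$ these are self-adjoint operators on a Euclidean space, the real span of the characters. So they are simultaneously diagonalizable.

A joint eigenspace is one of the lines $\C\sigma\rho$ or lies in $W$. In the second case it is also a line. Indeed, if $w$ belongs to it and $(w,\un)=0$, then $(w,a)=(a*w,\un)=0$ for all $a\in W\cap H_0$, so $w=0$. Consequently, on a small convex $U\supset\Sigma$, the form $\Omega$ is diagonal in some holomorphic frame, with entries $\omega_i$ whose differences vanish nowhere as sections of the logarithmic cotangent bundle.

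In this frame $z\,d-\Omega$ becomes $z\,d-A$, with $A$ logarithmic and $A\equiv\mathrm{diag}(\omega_i)$ modulo $z$. Suppose that the off-diagonal part of $A$ is $z^kB+O(z^{k+1})$, where $k\ge1$. The flatness equation $z\,dA=A\wedge A$ gives $(\omega_i-\omega_j)\wedge B_{ij}=0$. So $B_{ij}=Y_{ij}(\omega_j-\omega_i)$ for a holomorphic matrix $Y$, and the change of frame $1+z^kY$ removes $B$. In the $z$-adic limit, $A$ is diagonal with closed entries $\omega_i+z\eta_i$.

The residue of $A$ along a wall is conjugate to $2E_\rho$, so its diagonal entries are $0$ or $4$. Hence $\eta_i$ has no residues, and $\eta_i=d\phi_i$ with $\phi_i\in\mathcal O(U)[[z]]$. Multiplying the $i$-th frame vector by $e^{\phi_i}$ gives \eqref{flat}.
\end{proof}

Taking the residue of \eqref{flat} along a wall, we get
\begin{equation}\label{res}
2E_\rho v_i=(\mathrm{Res}_{P_\rho=0}\,\omega_i)\,v_i\qquad\text{on the wall }P_\rho=0.
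\end{equation}

\subsection{Two special values}
Write $\hyp(a,a';b;r)=\sum_{k\ge0}\frac{(a)_k(a')_k}{(b)_k\,k!}r^k$, and take
\[
b=\frac2z+\frac12 .
\]
The $k$-th term is then $O(z^k)$. So the sum is a power series in $z$ whose coefficients are polynomials in $a,a',r$.

\begin{lemma}\label{values}
In $H[[z]]$ we have
\[
\hyp(1+\mu,-\mu;b;\tfrac12)=\frac{\gamma_{1/4}(z)\gamma_{3/4}(z)}{\Delta(z)},\qquad
\hyp(\mu,-\mu;b;1)=\frac{\gamma_0(z/2)\gamma_{1/2}(z/2)^2}{\overline\Delta(z/2)}.
\]
\end{lemma}
\begin{proof}
Put $f=\theta/2\pi$, so that $\Delta=\gamma_f\gamma_{1-f}$ and $\overline\Delta=\gamma_0\gamma_{2f}\gamma_{1-2f}$. For $s=1/z>0$, the classical evaluations of $\hyp$ at $\frac12$ and at $1$ \cite[\S2.4, \S1.3]{Ba} give
\begin{align*}
\hyp(1+\mu,-\mu;b;\tfrac12)&=\frac{\Gamma(\frac b2)\Gamma(\frac{b+1}2)}{\Gamma(\frac{b-\mu}2)\Gamma(\frac{b+1+\mu}2)}
=\frac{\Gamma(s+\frac14)\Gamma(s+\frac34)}{\Gamma(s+f)\Gamma(s+1-f)},\\
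\hyp(\mu,-\mu;b;1)&=\frac{\Gamma(b)^2}{\Gamma(b-\mu)\Gamma(b+\mu)}
=\frac{\Gamma(2s+\frac12)^2}{\Gamma(2s+2f)\Gamma(2s+1-2f)}.
\end{align*}
Both series converge absolutely at $b=2$, and $(2)_k/(b)_k\le(2)_K/(b)_K$ for $b\ge2$ and $k\ge K$. So their tails from the $K$-th term on are $O(z^K)$ as $z\to0^+$, and the formal series are the asymptotic expansions of these functions. Now apply Stirling's expansion
\[
\Gamma(s+f)\Gamma(s+1-f)\sim2\pi(s/e)^{2s}\,\gamma_f(1/s)\,\gamma_{1-f}(1/s).\qedhere
\]
\end{proof}

\subsection{Solving along the segment}

\begin{proposition}\label{solve}
For each irreducible character $\rho$, one of the pairs $(v,\omega)$ of Lemma \ref{formal} satisfies
\[
v(0)\in\C[[z]]^\times\cdot\Delta^{-1}\rho.
\]
If $\rho\in I_+$, it also satisfies $v(\pi c)\in\C[[z]]^\times\cdot\cos(\theta/2)\,\overline\Delta(z/2)^{-1}\rho$.
\end{proposition}
\begin{proof}
First let $\rho\in I_+$. For an even function $y$ we have
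\begin{equation}\label{ends}
Q(-\pi)y=\sqrt2\sin(\theta/2)\,y,\qquad Q(\pi)y=\sqrt2\cos(\theta/2)\,y.
\end{equation}
By \eqref{res}, the $v_i(-\pi c)$ are a basis of eigenvectors of $E_\rho$. So one of them is a multiple of $\sigma\rho$ by a unit of $\C[[z]]$. Call this solution $v$, and rescale it so that $v(-\pi c)=Q(-\pi)\rho$.

Restrict to $x=tc$. The function $\omega(c)$ is an eigenvalue of $M(t)$, so it equals $(\epsilon-\sin(t/2))/\cos(t/2)$ for a constant $\epsilon=\pm1$. By Proposition \ref{line}, equation \eqref{flat} becomes
\[
z\cos(t/2)\,\frac{dv}{dt}=(N(t)-\epsilon)v.
\]
Setting $t=-\pi$ shows that $\epsilon=1$. Write $v=Q(t)(y_++y_-)$ with $Ty_\pm=\pm y_\pm$. The even and odd parts of the equation are
\begin{equation}\label{ode}
2\frac{dy_+}{dt}=\mu y_-,\qquad
z\cos(t/2)\Big(2\frac{dy_-}{dt}+\mu y_+\Big)=-4y_-,
\end{equation}
with $y_+(-\pi)=\rho$. This problem has at most one solution in power series in $z$. Indeed, the second equation gives each coefficient of $y_-$ in terms of lower coefficients, and the first then gives the same coefficient of $y_+$.

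Put $r=(1+\sin(t/2))/2$, so that $dr/dt=\frac14\cos(t/2)$ and $\cos^2(t/2)=4r(1-r)$. The substitution
\[
y_+=\Phi(r)\rho,\qquad y_-=\frac{\cos(t/2)}{2\mu}\,\Phi'(r)\rho
\]
solves the first equation of \eqref{ode} and reduces the second to
\[
r(1-r)\Phi''+(b-r)\Phi'+\mu^2\Phi=0.
\]
This is the hypergeometric equation, so the solution is given by $\Phi=\hyp(\mu,-\mu;b;r)$. Note that $\Phi$ is even in $\mu$ and $\Phi'$ is divisible by $\mu^2$, so the $y_\pm$ are well defined and have the right parities.

At $t=0$ we have $r=\frac12$. Since $(\mu)_k(1+k/\mu)=(1+\mu)_k$,
\[
v(0)=\Big(\Phi+\frac r\mu\Phi'\Big)\Big|_{r=1/2}\,\rho=\hyp(1+\mu,-\mu;b;\tfrac12)\,\rho.
\]
At $t=\pi$ we have $r=1$ and $y_-=0$, so $v(\pi c)=\sqrt2\cos(\theta/2)\,\Phi(1)\rho$ by \eqref{ends}. Lemma \ref{values} gives both claims.

For $\rho\in I_-$, parametrize $\Sigma$ by $x=-tc$. This replaces $M(t)$ by $-M(-t)$, which is $M(t)$ with $-T$ in place of $T$. The computation of $v(0)$ used only $T^2=1$, $T\mu=-\mu T$ and $T\rho=\rho$, so it applies with $-T$.
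\end{proof}

\section{Proof of the formulae}

\subsection{The case of $[\C^2/G]$}

\begin{theorem}\label{main2}
Conjecture \ref{c1} is true for every finite subgroup of $SU(2)$ containing $-1$, and in particular for the binary dihedral groups $\hat D_n$, $n\ge4$.
\end{theorem}
\begin{proof}
The origin lies on no wall, so the forms $\omega$ of Proposition \ref{solve} are exact near it. Thus Proposition \ref{crit} applies.
\end{proof}

\subsection{The case of $[\C^3/\Gb]$}

\begin{theorem}\label{main3}
Conjecture \ref{c2} is true for every finite subgroup of $SO(3)$, and in particular for the dihedral groups $D_n=\hat D_n/\{\pm1\}$, $n\ge4$.
\end{theorem}
\begin{proof}
We restrict the same solutions to the intersection of the walls through $\pi c$. Define $\iota:\Hb\to H$ by $\iota y=\cos(\theta/2)\,y$. It sends $\bar\un$ to $\un$ and $\Hb_0$ into $H_0$, and averaging over $\pm g$ gives $(\iota y,\iota y')=\frac12(y,y')$. Since $\sigma\iota y=\sin\theta\;y$ is even, the image of $\iota$ is orthogonal to the $\sigma\rho'$ with $\rho'\in I_-$. By a dimension count it is their whole orthogonal complement $W$.

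Put $\varphi(y)=\pi c+2\iota y$ for $y\in\Hb_0$. Then $P_\rho\circ\varphi$ is $\overline P_\rho$ for $\rho\in I_+$ and zero for $\rho\in I_-$. Hence $P_\beta\circ\varphi=\overline P_\beta$ for all $\beta$. Let $\bar*$ be the product defined by the right side of Conjecture \ref{c2}. Differentiating that side three times and comparing with \eqref{prod} at $\varphi(y)$, we find
\begin{equation}\label{compare}
(a\,\bar*\,a',a'')=2(\iota a*\iota a',\iota a'')\qquad(a\in\Hb_0,\ a',a''\in\Hb).
\end{equation}
The omitted roots contribute nothing to $\iota a\,*$, since $(\sigma\beta,\iota a)=0$ for them. When $a'$ or $a''$ is $\bar\un$, \eqref{compare} is the formula for $(\iota y,\iota y')$ above.

Let $\rho\in I_+$, and take $(v,\omega)$ from Proposition \ref{solve}. The vector $v(\pi c)$ lies in $W[[z]]$. By \eqref{res}, the constant residues of $\omega$ along the walls through $\pi c$ are therefore zero. So $\omega=du$ with $u$ holomorphic near $\pi c$, and by \eqref{res} again $v\circ\varphi$ takes values in $W[[z]]$. Define $\bar v$ and $\bar u$ by
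\[
\iota\bar v(y,z)=v(\varphi(y),2z),\qquad \bar u=\tfrac12\,u\circ\varphi.
\]
Equation \eqref{flat} in the direction $\iota a$ reads $z\,\iota\pd_a\bar v=\iota a*\iota\bar v-(\pd_a\bar u)\,\iota\bar v$. Pairing with $2\iota a''$ for all $a''$ and using \eqref{compare}, we obtain
\[
z\,\pd_a\bar v=a\,\bar*\,\bar v-(\pd_a\bar u)\,\bar v.
\]
Moreover $\bar v|_{y=0}\in\C[[z]]^\times\cdot\overline\Delta(z)^{-1}\rho$ by Proposition \ref{solve}. As $I_+$ is the set of irreducible characters of $\Gb$, Proposition \ref{crit} applies to $\Gb$.
\end{proof}

\begin{remark}
The only finite subgroups of $SU(2)$ outside Theorem \ref{main2} are the cyclic groups of odd order. These are covered by \cite{CCIT} and \cite{Zhou}, so both conjectures hold in all cases.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{Ba} W.~N.~Bailey, \emph{Generalized Hypergeometric Series}, Cambridge University Press, 1935.

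\bibitem{BCR} A.~Brini, R.~Cavalieri, D.~Ross, \emph{Crepant resolutions and open strings}, J. Reine Angew. Math. 755 (2019).

\bibitem{BM} A.~Brini, J.~Ma, \emph{Integral and higher-genus quantum McKay correspondence in type D}, arXiv:2610.22359.

\bibitem{BG1} J.~Bryan, A.~Gholampour, \emph{Root systems and the quantum cohomology of ADE resolutions}, Algebra Number Theory 2 (2008), 369--390.

\bibitem{BG2} J.~Bryan, A.~Gholampour, \emph{Hurwitz-Hodge integrals, the $E_6$ and $D_4$ root systems, and the crepant resolution conjecture}, Adv. Math. 221 (2009), 1047--1068.

\bibitem{BG3} J.~Bryan, A.~Gholampour, \emph{The quantum McKay correspondence for polyhedral singularities}, Invent. Math. 178 (2009), 655--681.

\bibitem{BGr} J.~Bryan, T.~Graber, \emph{The crepant resolution conjecture}, in Algebraic Geometry, Seattle 2005, Proc. Sympos. Pure Math. 80, Amer. Math. Soc., 2009.

\bibitem{CCIT} T.~Coates, A.~Corti, H.~Iritani, H.-H.~Tseng, \emph{Computing genus-zero twisted Gromov-Witten invariants}, Duke Math. J. 147 (2009), 377--438.

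\bibitem{CG} T.~Coates, A.~Givental, \emph{Quantum Riemann-Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007), 15--53.

\bibitem{FLM} B.~Fang, Z.~Lan, J.~Ma, \emph{Involution-equivariant topological recursion and mirror symmetry for the affine binary dihedral Calabi-Yau threefold}, arXiv:2607.07355.

\bibitem{Gi1} A.~Givental, \emph{Semisimple Frobenius structures at higher genus}, Int. Math. Res. Not. 2001, 1265--1286.

\bibitem{Gi2} A.~Givental, \emph{Symplectic geometry of Frobenius structures}, in Frobenius Manifolds, Vieweg, 2004, 91--112.

\bibitem{Hu} X.~Hu, \emph{The quantum McKay correspondence for singularities of type D}, arXiv:1207.4545.

\bibitem{JK} T.~Jarvis, T.~Kimura, \emph{Orbifold quantum cohomology of the classifying space of a finite group}, Contemp. Math. 310 (2002), 123--134.

\bibitem{LP} Q.~Li, F.~Perroni, \emph{Equivariant cohomological crepant resolution conjecture for ADE-orbifolds}, arXiv:2609.17494.

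\bibitem{McKay} J.~McKay, \emph{Graphs, singularities, and finite groups}, Proc. Sympos. Pure Math. 37 (1980), 183--186.

\bibitem{St} R.~Steinberg, \emph{Finite subgroups of $SU_2$, Dynkin diagrams and affine Coxeter elements}, Pacific J. Math. 118 (1985), 587--598.

\bibitem{Ts} H.-H.~Tseng, \emph{Orbifold quantum Riemann-Roch, Lefschetz and Serre}, Geom. Topol. 14 (2010), 1--81.

\bibitem{Zhou} J.~Zhou, \emph{Crepant resolution conjecture in all genera for type A singularities}, arXiv:0811.2023.

\end{thebibliography}
\end{document}
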